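\documentclass[12pt,a4paper]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{thm}

\newcommand{\emphbf}[1]{\emph{\textbf{#1}}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oW}{\overline{W}}
\newcommand{\od}{\overline{\partial}}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\op}{op}

\begin{document}

\title[Exact Borel subalgebras and bound bocses]{From arbitrary exact Borel subalgebras to bound directed bocses}
\author{Claude}
\date{Autonomous unpublished manuscript}

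\begin{abstract}
Over an algebraically closed field, homological exact Borel subalgebras are known to correspond to directed bocses. We remove both hypotheses. Over any field, quasi-hereditary algebras with an exact Borel subalgebra are in bijection with directed bocses equipped with a suitable ideal. Over a perfect field the subalgebra is homological precisely when the ideal is zero. Over any commutative ring the bijection holds up to regularisation.
\end{abstract}

\maketitle

\section{Introduction}

The Verma modules of a semisimple complex Lie algebra are induced from one-dimensional modules over a Borel subalgebra, and this induction is exact. Koenig \cite{Koe95} used these properties to define exact Borel subalgebras of quasi-hereditary algebras. Over an algebraically closed field, Koenig, K\"ulshammer and Ovsienko \cite{KKO14} proved that every quasi-hereditary algebra is Morita equivalent to the right algebra of a directed bocs, and so acquires an exact Borel subalgebra.

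Brzezi\'nski, Koenig and K\"ulshammer \cite[Theorem 3.13]{BKK20} determined which subalgebras arise from directed bocses. Over an algebraically closed field they are the \emph{homological} ones, for which induction is surjective on $\Ext^1$ and bijective on all higher extension groups. Conde \cite{Con20} simplified this correspondence by showing that normality is automatic. Basic regular exact Borel subalgebras, which are homological, are unique by work of K\"ulshammer and Miemietz \cite{KM21} and of Rodriguez Rasmussen \cite{RR24}. Existence has been extended to stratified algebras in \cite{BPS20, Got22}. The correspondence does not cover subalgebras which are not homological, and there are many of these. For instance, every bound quiver algebra of an acyclic quiver is an exact Borel subalgebra of a semisimple algebra, where it is homological only if it is hereditary. Moreover, a basic algebra can contain non-conjugate exact Borel subalgebras \cite{RR25}.

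The purpose of this article is to extend the correspondence to all exact Borel subalgebras and all ground rings. Let $(A,V)$ be a directed bocs, let $\oV$ be the kernel of its counit and let $\partial\colon A\to\oV$ be its differential. A \emph{bound directed bocs} is such a bocs together with an ideal $I$, lying strictly off the diagonal of $A$, for which $\partial\colon I\to \oV/\oV I$ is a split monomorphism of left modules. It is \emph{reduced} if $\partial I\subseteq\rad\oV$. We prove that over an arbitrary field
\begin{center}
\emph{quasi-hereditary algebras $\Lambda$ with an exact Borel subalgebra $B$\\ correspond bijectively to reduced bound directed bocses $(A,V,I)$.}
\end{center}
Here $B=A/I$ and $\Lambda=\End_R(R/RI)^{\op}$, where $R$ is the right algebra of $(A,V)$. The theorem of \cite{BKK20} is the case $I=0$, and Gabriel's presentation of a directed algebra by quiver and relations is an instance with $\Lambda$ semisimple. The bijection also holds for split quasi-hereditary algebras over local rings. Over an arbitrary commutative ring it holds up to regularisation, and over $\mathbb Z$ a reduced representative need not exist. As an application, the conjugacy classes of exact Borel subalgebras of a basic algebra are identified with orbits of ideals in a single algebra (Corollary \ref{basic}).

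There are two main steps. Theorem \ref{transversal} shows that bound directed bocses give exact Borel subalgebras. Theorem \ref{projective} identifies directed bocses with the projective objects in a category of deformations of the standard modules. The main result, Theorem \ref{maintheorem}, then follows from the existence and uniqueness of projective covers in that category. No $A_\infty$-structures are needed. Deformations of collections of modules over noncommutative bases go back to Laudal \cite{Lau02}, following Schlessinger \cite{Sch68}. Our universal deformation is a matrix coefficient algebra in the spirit of Bergman \cite{Ber74}, and regularisation is due to Kleiner and Ro\u{\i}ter \cite{KR77}. An arbitrary exact Borel subalgebra has been compared with a regular one before in \cite[Theorem 8.4]{RR24}, in the case that both lie in the same basic algebra.
\bigskip

{\em Notation.}
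Throughout, $\Bbbk$ is a commutative ring. Algebras are finitely generated as $\Bbbk$-modules, and bimodules and Morita equivalences are $\Bbbk$-linear. Modules are left modules unless stated otherwise. The term \emph{$\Bbbk$-projective} means finitely generated and projective over $\Bbbk$. The radical of a bimodule is the intersection of its maximal sub-bimodules.

\section{Borel pairs and corings}

In this section we define exact Borel subalgebras over $\Bbbk$, describe their dual corings, and determine which quotients of a directed bocs are corings of this kind.

\begin{defn}
A \emphbf{directed algebra} is an algebra $B$ with orthogonal idempotents $e_1,\dots,e_n$ of sum $1$ such that $e_jBe_i=0$ for $j<i$. For a bimodule $X$ we write $X_{ji}=e_jXe_i$, and we call $X$ \emphbf{strictly directed} if $X_{ji}=0$ for $j\leq i$. The \emphbf{diagonal} of $B$ is $S=\bigoplus_i S_i$, where $S_i=B_{ii}$.
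\end{defn}

Thus $B=S\oplus B_+$, where $B_+=\bigoplus_{i<j}B_{ji}$ is a nilpotent ideal. We regard $S$-modules as $B$-modules on which $B_+$ acts by zero. Over a field, the usual directed algebras are those with all $S_i$ simple. Our proofs do not need this assumption.

\begin{defn}
Let $\Delta_1,\dots,\Delta_n$ be modules over an algebra $\Lambda$ and put $S_i=\End_\Lambda(\Delta_i)^{\op}$. A module $Z$ is \emphbf{filtered}, with \emphbf{multiplicity modules} $M_j$, if it has submodules $Z=Z^{\geq1}\supseteq\dots\supseteq Z^{\geq n+1}=0$ with $Z^{\geq j}/Z^{\geq j+1}\cong\Delta_j\otimes_{S_j}M_j$. The algebra $\Lambda$ is \emphbf{stratified} by the $\Delta_i$ if the following hold.
\begin{itemize}
\item[(S1)] Each $S_i$ is $\Bbbk$-projective, and $\Delta_i$ is a finitely generated projective generator as a right $S_i$-module.
\item[(S2)] For each $i$ there is a finitely generated projective module $P_i$ which is filtered with $\Bbbk$-projective multiplicity modules $M_j$, where $M_i=S_i$ and $M_j=0$ for $j<i$.
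\item[(S3)] The module $\bigoplus_i P_i$ is a generator, and $\Hom_\Lambda(P_j,\Delta_i)=0$ for $j>i$.
\end{itemize}
\end{defn}

These conditions are Morita invariant, and they imply that $\Lambda$ is $\Bbbk$-projective.

\begin{ex}
A quasi-hereditary algebra over a field, with its order refined to a total order, is stratified. One may take for $\Delta_i$ any non-zero finite sum of copies of the standard module $\Delta(i)$, and then $S_i$ is simple. Split quasi-hereditary algebras over $\Bbbk$ in the sense of \cite{Rou08}, such as integral Schur algebras, are stratified with $S_i=\Bbbk$.
\end{ex}

\begin{lem}\label{filtered}
Let $\Lambda$ be stratified.
\begin{enumerate}[(i)]
\item The group $\Hom_\Lambda(\Delta_l\otimes_{S_l}N,\Delta_j\otimes_{S_j}M)$ is zero for $l>j$, and equals $\Hom_{S_j}(N,M)$ for $l=j$.
\item A projective module which maps onto each $\Delta_i$ is a generator.
\item Let $Z$ be filtered with finitely generated multiplicity modules $M_j$. Then there are a finitely generated projective module $P$, filtered with $\Bbbk$-projective multiplicity modules $N_j$, and a map $\pi\colon P\to Z$ with $\pi(P^{\geq j})=Z^{\geq j}$ for all $j$. On the $j$-th layer, $\pi$ induces $1\otimes p_j$ for a surjection $p_j\colon N_j\to M_j$.
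\end{enumerate}
\end{lem}

\begin{proof}
We have $\Hom_\Lambda(P_l,\Delta_j\otimes M)=\Hom_\Lambda(P_l,\Delta_j)\otimes M$. This vanishes for $l>j$, and $P_l$ generates $\Delta_l\otimes N$, which gives the first part of (i). Consequently every map $P_j\to\Delta_j\otimes M$ factors through $\Delta_j$. Hence $\Hom_\Lambda(\Delta_j,\Delta_j\otimes M)=S_j\otimes_{S_j}M=M$, and the second part follows by adjunction. A module as in (ii) generates every filtered module, in particular each $P_i$. For (iii), choose surjections $S_j^{m_j}\to M_j$, lift the resulting maps $P_j^{m_j}\to\Delta_j\otimes M_j$ to $Z^{\geq j}$, and let $P=\bigoplus_jP_j^{m_j}$. By (i), the sum of the lifts respects the filtrations and has the stated form on the layers.
\end{proof}

\begin{defn}
A directed subalgebra $B\subseteq\Lambda$ is an \emphbf{exact Borel subalgebra}, and $(\Lambda,B)$ is a \emphbf{Borel pair}, if
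\begin{itemize}
\item[(B1)] $\Lambda$ is finitely generated projective as a right $B$-module,
\item[(B2)] $\Lambda$ is stratified by the modules $\Delta_i=\Lambda\otimes_BS_i$,
\item[(B3)] right multiplication gives isomorphisms $S_i\to\End_\Lambda(\Delta_i)^{\op}$.
\end{itemize}
\end{defn}

\begin{rmk}\label{classical}
Over a field, the Borel pairs with all $S_i$ simple are the quasi-hereditary algebras with an exact Borel subalgebra as defined in \cite{Con20}. Here $e_i$ lifts the $i$-th central primitive idempotent of $B/\rad B$, and $\Delta_i$ is a sum of copies of $\Delta(i)$. Any two choices of the $e_i$ are conjugate in $B$, so the choice does not affect isomorphism classes. Condition (B3) is automatic over a splitting field, where we recover the definition in \cite{Koe95, BKK20}.
\end{rmk}

A \emphbf{bocs} $(B,W)$ consists of an algebra $B$ and a $B$-coring $W$, with comultiplication $\mu$ and counit $\varepsilon$. We put $\oW=\ker\varepsilon$. The \emphbf{right algebra} is $R=\Hom_B(W,B)$, with product $st=t\circ(1\otimes s)\circ\mu$. We use the following standard facts; see \cite[3.7]{Swe75}, \cite[17.11]{BW03} and \cite{BB91}.
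\begin{itemize}
\item[(D1)] The assignments $W\mapsto R$ and $\Lambda\mapsto\Hom_{B^{\op}}(\Lambda,B)$ are mutually inverse, up to isomorphism, between $B$-corings which are finitely generated projective on the left and algebra maps $B\to\Lambda$ making $\Lambda$ finitely generated projective on the right. The counit of $\Hom_{B^{\op}}(\Lambda,B)$ is evaluation at $1$.
\item[(D2)] For such a coring, $R\otimes_BN\cong\Hom_B(W,N)$, where $1\otimes x$ corresponds to $\varepsilon(-)x$ and $(bf)(w)=f(wb)$. Hence
\[\Hom_R(R\otimes_BM,R\otimes_BN)\cong\Hom_B(W\otimes_BM,N).\]
Here $1\otimes f$ corresponds to $\varepsilon\otimes f$, and $s$ followed by $t$ corresponds to $t\circ(1\otimes s)\circ(\mu\otimes1)$.
\end{itemize}
If $\varepsilon$ is surjective, it splits on the left, and (D2) gives exact sequences
\begin{equation}\label{unit}
0\longrightarrow N\longrightarrow R\otimes_BN\longrightarrow\Hom_B(\oW,N)\longrightarrow0.
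\end{equation}

\begin{defn}
A bocs $(B,W)$ is \emphbf{weakly directed} if $B$ is directed and $\Bbbk$-projective, $W$ is finitely generated projective as a left module, $\varepsilon$ is surjective and $\oW$ is strictly directed. It is \emphbf{directed} if in addition $\oW$ is a projective bimodule.
\end{defn}

Over an algebraically closed field, and with all $S_i$ simple, these are the directed bocses of \cite{KKO14, BKK20}. The next statement is a direct dualisation, along the lines of \cite{BKK20}.

\begin{prop}\label{weak}
Under (D1), Borel pairs correspond to weakly directed bocses.
\end{prop}

\begin{proof}
Let $B$ be directed, let $B\to\Lambda$ and $W$ correspond under (D1), and put $\Delta_i=\Lambda\otimes_BS_i$. The image of $\varepsilon$ is the trace ideal of the projective module $\Lambda_B$. Since $B_+$ is nilpotent, this ideal is $B$ if and only if each $\Delta_i$ is a generator over $S_i$. In that case $B\to\Lambda$ is injective and $B$ is a summand of some $\Lambda^m$. So on both sides of the asserted correspondence $\varepsilon$ is surjective and $B$ is $\Bbbk$-projective, and we assume this from now on.

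The module $\Lambda e_l$ has a filtration with layers $\Delta_j\otimes_{S_j}B_{jl}$. For an $S_j$-module $N$, the sequence \eqref{unit} gives an exact sequence
\[0\longrightarrow e_lN\longrightarrow\Hom_\Lambda(\Lambda e_l,\Delta_j\otimes_{S_j}N)\longrightarrow\Hom_B(\oW e_l,N)\longrightarrow0.\]
If $(\Lambda,B)$ is a Borel pair, the first map is bijective for $j\leq l$, by Lemma \ref{filtered}(i). Thus $\oW_{jl}=(B_+\oW)_{jl}$ for $j\leq l$, and induction on $j$ shows that $\oW_{jl}=0$ in this range.

Conversely, let $\oW$ be strictly directed. Then $\Hom_\Lambda(\Lambda e_l,\Delta_j)$ is zero for $l>j$ and is $S_j$ for $l=j$. Since $\End_\Lambda(\Delta_j)$ embeds in $\Hom_\Lambda(\Lambda e_j,\Delta_j)$, condition (B3) holds. Conditions (S1)--(S3) hold with $P_i=\Lambda e_i$.
\end{proof}

Let $(B,W)$ be weakly directed. The counit restricts to an isomorphism $\bigoplus_iW_{ii}\to S$. The preimage $\omega$ of $1$ commutes with $S$, and $W=B\omega\oplus\oW$. (It is the group-like element whose existence over fields was shown in \cite{Con20}.) The \emphbf{differential}
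\[\partial\colon B\longrightarrow\oW,\qquad \partial b=\omega b-b\omega,\]
is a derivation vanishing on $S$. We call the bocs \emphbf{regular} if $\partial B\subseteq\rad\oW$. The following proposition relates these notions to extension groups. Its first part refines the arguments of \cite{BB91} and \cite[Section 2]{BKK20}.

\begin{prop}\label{homological}
Let $(\Lambda,B)$ be a Borel pair with bocs $(B,W)$, and consider the maps
\[\Ext^m_B(M,N)\longrightarrow\Ext^m_\Lambda(\Lambda\otimes_BM,\Lambda\otimes_BN).\]
\begin{enumerate}[(i)]
\item Each of the following conditions implies the next, and they are equivalent if $S$ is separable over $\Bbbk$.
\begin{enumerate}[(1)]
\item The bocs $(B,W)$ is directed.
\item The subalgebra $B$ is \emphbf{homological}: whenever $M$ is projective over $\Bbbk$, the maps are surjective for $m=1$ and bijective for $m\geq2$.
\item For $M=S$ and all $S$-modules $N$, the maps are surjective for $m=1$ and injective for $m=2$.
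\end{enumerate}
\item Let $\Bbbk$ be a field and let $S$ be semisimple. If the maps are injective for $m=1$ and all simple $M,N$, then $(B,W)$ is regular. The converse holds if $S$ is separable.
\end{enumerate}
\end{prop}

\begin{proof}
By adjunction, the maps belong to the long exact sequence obtained by applying $\Hom_B(M,-)$ to \eqref{unit}. If $M$ is projective over $\Bbbk$, the remaining terms are
\[\Ext^m_B(M,\Hom_B(\oW,N))\cong\Ext^m_{B\otimes B^{\op}}(\oW,\Hom_\Bbbk(M,N)).\]
Indeed, $\oW$ is left projective and $B$ is $\Bbbk$-projective, so both sides compute the cohomology of $\mathbf R\!\Hom_B(\oW\otimes^{\mathbf L}_BM,N)$. Hence (1) implies (2), which implies (3).

Every $S$-bimodule $J$ embeds in $\Hom_\Bbbk(S,J)$ by $x\mapsto(s\mapsto xs)$. If $S$ has a separability idempotent $\sum u\otimes v$, then $f\mapsto\sum f(u)v$ is a bimodule retraction. In this case (3) gives $\Ext^1_{B\otimes B^{\op}}(\oW,J)=0$. Every $B$-bimodule has a finite filtration by $S$-bimodules, so $\oW$ is projective.

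For (ii), the connecting map sends a bimodule map $h\colon\oW\to\Hom_\Bbbk(M,N)$ to the extension defined by the derivation $h\partial$. To see this, extend each $h(-)(x)$, $x\in M$, to $W$ by sending $\omega$ to $0$. If $h\neq0$, the simple modules $M,N$ belong to different vertices. Then the only inner derivation vanishing on $S$ is zero, so the extension splits only if $h\partial=0$. Injectivity therefore means that $h\partial=0$ for all such $h$. Every simple bimodule embeds in some $\Hom_\Bbbk(M,N)$ with $M,N$ simple, and these bimodules are semisimple if $S$ is separable. The claim follows.
\end{proof}

We now turn to quotients. If $(A,V)$ is a directed bocs and $I\subseteq A_+$ is an ideal, then $W=V/(IV+VI)$ is a coring over $B=A/I$. We call $(B,W)$ the \emphbf{quotient} of $(A,V)$ by $I$. Since $\partial(ax)=\partial(a)x+a\partial x$, the map $\partial\colon I\to\oV/\oV I$ is left $A$-linear.

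\begin{defn}
An ideal $I\subseteq A_+$ is \emphbf{transversal} if $\partial\colon I\to\oV/\oV I$ is a split monomorphism of left $A$-modules.
\end{defn}

\begin{thm}\label{transversal}
Let $(A,V)$ be a directed bocs with right algebra $R$. An ideal $I\subseteq A_+$ is transversal if and only if $R/RI$ is a projective $R$-module. In this case $R/RI$ is a generator, the quotient $(B,W)$ is weakly directed with right algebra $\End_R(R/RI)^{\op}$, and $\partial$ induces an exact sequence of $B$-bimodules
\begin{equation}\label{conormal}
0\longrightarrow I/I^2\longrightarrow B\otimes_A\oV\otimes_AB\longrightarrow\oW\longrightarrow0.
\end{equation}
\end{thm}

\begin{proof}
As $R_A$ is projective, $R/RI$ is projective if and only if $R\otimes_AI\to R$ has a retraction. By (D2), this means that there is a left $A$-linear map $f\colon V\to I$ with $f(vx)=\varepsilon(v)x$ for all $v\in V$ and $x\in I$.

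Given such an $f$, the element $u=1-f(\omega)$ is invertible, and
\[f(\partial x)=f(\omega x)-xf(\omega)=xu\qquad(x\in I).\]
Also $f(\oV I)=0$. So $v\mapsto f(v)u^{-1}$ induces a retraction of $\partial\colon I\to\oV/\oV I$. Conversely, given a retraction $h$, put $f(a\omega+v)=h(v)$ for $a\in A$ and $v\in\oV$. Then
\[f((a\omega+v)x)=h(a\partial x+vx)=ax,\]
as required.

Now let $I$ be transversal. The module $R/RI=R\otimes_AB$ is a generator by Lemma \ref{filtered}(ii). Evaluation at $\omega$ is a right $A$-linear retraction of $A\to R$. Hence $B$ is a $\Bbbk$-summand of $R/RI$, and so is $\Bbbk$-projective. We have
\[IV+VI=I\omega\oplus(I\oV+\oV I+\partial I),\]
which gives exactness of \eqref{conormal} in the middle and on the right. The first map of \eqref{conormal} arises by applying $B\otimes_A-$ to $I\to\oV/\oV I$, so it is a split monomorphism of left modules. The middle term is a finitely generated projective $B$-bimodule, and hence is left projective. Thus $\oW$ is left projective and $(B,W)$ is weakly directed. Finally, (D2) identifies the algebra $\Hom_B(W,B)=\Hom_A(V\otimes_AB,B)$ with $\End_R(R\otimes_AB)^{\op}$.
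\end{proof}

\section{Deformations and directed bocses}

In this section we characterise directed bocses by a lifting property. Fix a stratified algebra $\Lambda$, and put $\Delta=\bigoplus_i\Delta_i$ and $S=\prod_iS_i$.

\begin{defn}
A \emphbf{deformation} of $\Delta$ is a pair $(A,Y)$, where $A$ is a directed algebra with diagonal $S$ and $Y$ is a $\Lambda$-$A$-bimodule, finitely generated projective over $A$, with a given bimodule isomorphism $Y\otimes_AS\cong\Delta$.

A \emphbf{morphism} $(f,g)\colon(A,Y)\to(B,X)$ consists of an algebra map $f$ which is the identity on $S$, and a $\Lambda$-linear map $g$ which commutes with the projections to $\Delta$ and satisfies $g(ya)=g(y)f(a)$. It is \emphbf{surjective} if $f$ is.

A deformation is \emphbf{projective} if morphisms from it lift along all surjective morphisms. It is \emphbf{Borel} if $Y$ is projective as a $\Lambda$-module.
\end{defn}

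A \emphbf{frame} of $(A,Y)$ is a right $S$-linear section of $Y\to\Delta$. Since $\Delta_S$ is projective, frames exist. A frame induces a map $\Delta\otimes_SA\to Y$ of projective $A$-modules which is bijective modulo $A_+$, and hence bijective. Therefore every morphism $(A,Y)\to(B,X)$ induces an isomorphism $Y\otimes_AB\to X$. In particular, the surjective morphisms are, up to isomorphism, the maps $(A,Y)\to(A/I,Y/YI)$ for ideals $I\subseteq A_+$, and frames lift along them. The $\Lambda$-module $Y$ is filtered with multiplicity modules $e_jA$.

Let $(A,Y)$ be Borel. Then $Y$ is a projective generator by Lemma \ref{filtered}(ii). Put $R=\End_\Lambda(Y)^{\op}$. The Morita equivalence $\Hom_\Lambda(Y,-)$ takes $Y\otimes_AM$ to $R\otimes_AM$. Since $R_A$ is a summand of some $Y^m$ and $Y_A$ is faithful, $(R,A)$ is a Borel pair. Its dual $(A,V)$ is called the \emphbf{bocs of} $(A,Y)$. If this bocs is directed, Theorem \ref{transversal} says that $(A/I,Y/YI)$ is Borel if and only if $I$ is transversal, and that its bocs is then the quotient of $(A,V)$ by $I$.

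\begin{prop}\label{enough}
Every deformation is a quotient of a projective deformation, and every projective deformation is Borel.
\end{prop}

\begin{proof}
Put $\Delta^*=\Hom_{S^{\op}}(\Delta,S)=\bigoplus_i\Delta_i^*$, and choose a finite dual basis $(d_\alpha,\xi_\alpha)$ with each pair in some $\Delta_l\times\Delta^*_l$. A frame of $(A,Y)$ identifies $Y$ with $\Delta\otimes_SA$. The action of $\Lambda$ is then described by the coefficients
\[c(\xi,\lambda,d)=(\xi\otimes1)\bigl(\lambda(d\otimes1)\bigr)\in A.\]
These define an $S$-bimodule map $c\colon\Delta^*\otimes_\Bbbk\Lambda\otimes_\Bbbk\Delta\to A$ which is congruent to $\xi(\lambda d)$ modulo $A_+$ and satisfies
\begin{equation}\label{relations}
c(\xi,1,d)=\xi(d),\qquad c(\xi,\lambda\lambda',d)=\sum_\alpha c(\xi,\lambda,d_\alpha)\,c(\xi_\alpha,\lambda',d).
\end{equation}
Conversely, any such map $c$ makes $\Delta\otimes_SA$ a deformation, by the rule
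\[\lambda(d\otimes a)=\sum_\alpha d_\alpha\otimes c(\xi_\alpha,\lambda,d)a.\]

Let $\tau$ be a finite list of pairs $(j_s,i_s)$ with $i_s<j_s$. Consider the tensor algebra over $S$ of the strictly directed bimodule
\[\bigoplus_{i<j}\Delta_j^*\otimes_\Bbbk\Lambda\otimes_\Bbbk\Delta_i\ \oplus\ \bigoplus_sS_{j_s}\otimes_\Bbbk S_{i_s}.\]
For $\xi\in\Delta_j^*$ and $d\in\Delta_i$, let $c(\xi,\lambda,d)$ be $\xi\otimes\lambda\otimes d$ if $i<j$, and $\xi(\lambda d)\in S$ otherwise. Let $x_s$ be the generator $1\otimes1$ of the summand indexed by $s$. Let $U=U_\tau$ be the quotient of the tensor algebra by the relations \eqref{relations}. For $j\leq i$ these relations already hold, and tensor powers of length $n$ vanish. So $U$ is a directed algebra with diagonal $S$, and $Y_U=\Delta\otimes_SU$ is a deformation.

By construction, morphisms $(U,Y_U)\to(A,Y)$ correspond, naturally in $(A,Y)$, to choices of a frame of $Y$ and of images $f(x_s)\in A_{j_si_s}$. These data lift along surjections, so $(U,Y_U)$ is projective. For suitable $\tau$, the $f(x_s)$ can be chosen to span $A_+$. This proves the first assertion, and shows that every projective deformation is a retract of some $(U,Y_U)$. It remains to show that $Y_U$ is projective over $\Lambda$.

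Choose $\pi\colon P\to Y_U$ and $p_j\colon N_j\to e_jU$ as in Lemma \ref{filtered}(iii). Put $N=\bigoplus N_j$ and $p=\bigoplus p_j\colon N\to U$. As $\Delta_j\otimes_{S_j}N_j$ is $\Bbbk$-projective, there is a $\Bbbk$-linear section $t_j\colon\Delta_j\otimes_{S_j}N_j\to P^{\geq j}$. The map $\pi t_j-1\otimes p_j$ takes values in $Y_U^{\geq j+1}=\pi(P^{\geq j+1})$. Lifting it to $P^{\geq j+1}$ and subtracting, we may assume that $\pi t_j=1\otimes p_j$. The $t_j$ now identify $P$ with $\Delta\otimes_SN$ as a $\Bbbk$-module, and $\pi$ with $1\otimes p$.

Let $c(\xi,\lambda,d)$ act on $N$ by
\[z\longmapsto(\xi\otimes1)\bigl(\lambda(d\otimes z)\bigr),\]
using the action of $\Lambda$ on $P$. For $j\leq i$ this is multiplication by $\xi(\lambda d)$, because the $P^{\geq j}$ are submodules with the prescribed layers. The relations \eqref{relations} hold because $P$ is a $\Lambda$-module. Let $x_s$ act by a $\Bbbk$-linear map $N_{i_s}\to N_{j_s}$ lifting left multiplication by $x_s$ on $U$. Such a lift exists since $N$ is $\Bbbk$-projective. In this way $N$ becomes a $U$-module with $P=Y_U\otimes_UN$. The map $p$ commutes with the $x_s$ by their choice, and with the $c(\xi,\lambda,d)$ since $\pi$ is $\Lambda$-linear. So $p\colon N\to U$ is a surjection of $U$-modules, and it splits. Hence $\pi=Y_U\otimes_Up$ splits.
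\end{proof}

Let $(A,Y)$ be a deformation and let $J$ be a strictly directed $A$-bimodule. A \emphbf{connection} with values in $J$ is a pair $(\delta,\nabla)$, where $\delta\colon A\to J$ is a derivation vanishing on $S$ and $\nabla\colon Y\to Y\otimes_AJ$ is a $\Lambda$-linear map with
\[\nabla(ya)=\nabla(y)a+y\otimes\delta(a).\]

\begin{lem}\label{connections}
Let $(A,Y)$ be Borel, with bocs $(A,V)$. Connections with values in $J$ correspond bijectively, and naturally in $J$, to bimodule maps $h\colon\oV\to J$. The derivation corresponding to $h$ is $\delta=h\partial$.
\end{lem}

\begin{proof}
After a Morita equivalence, $Y=\Lambda=R$. Then $\nabla$ is determined by the element $f=\nabla(1)$ of $R\otimes_AJ=\Hom_A(V,J)$, and the condition on $\nabla$ reads
\[f(va)=f(v)a+\varepsilon(v)\delta(a)\qquad(v\in V,\ a\in A).\]
This condition makes $f$ an $S$-bimodule map, so $f(\omega)\in\bigoplus_iJ_{ii}=0$. It then says that $h=f|_{\oV}$ is a bimodule map and that $\delta(a)=f(\omega a)=h(\partial a)$. Conversely, any bimodule map $h$, extended by $f(\omega)=0$, satisfies the condition with $\delta=h\partial$.
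\end{proof}

\begin{lem}\label{projdirected}
The bocs of a projective deformation is directed.
\end{lem}

\begin{proof}
Let $(A,Y)$ be projective. It is Borel by Proposition \ref{enough}. For a finitely generated strictly directed bimodule $J$, form the trivial extension $A\ltimes J$ and the deformation $D_J=(A\ltimes J,Y\oplus Y\otimes_AJ)$. Connections with values in $J$ are the same as sections of the morphism $D_J\to(A,Y)$.

Choose a surjection $Q\to\oV$, where $Q$ is a finite sum of bimodules $Ae_j\otimes_\Bbbk e_iA$ with $i<j$. The identity of $\oV$ gives a section $(A,Y)\to D_{\oV}$, which lifts to $D_Q$. By Lemma \ref{connections}, the lift is a splitting of $Q\to\oV$.
\end{proof}

For the converse we need regularisation. Let $(A,V)$ be a directed bocs. Then
\[\Phi=S\otimes_A\oV\otimes_AS\]
is a finitely generated projective $S$-bimodule. The differential induces an $S$-bimodule map $\od\colon A\to\Phi$ which vanishes on $A_+^2$.

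\begin{defn}
Let $K\subseteq A_{ji}$, with $i<j$, be an $S$-sub-bimodule such that $\od\colon K\to\Phi$ is a split monomorphism of $S$-bimodules. Passing to the quotient by the ideal $AKA$ is called \emphbf{regularisation} at $K$.
\end{defn}

\begin{lem}\label{regularisation}
Let $(A,Y)$ be a Borel deformation with directed bocs, let $K$ be as above, and put $N=AKA$. Then $(A,Y)\to(A/N,Y/YN)$ has a section.
\end{lem}

\begin{proof}
Put $Q=A\otimes_SK\otimes_SA$. Then $Q_{ji}=K$, and $Qe_j=0=e_iQ$ since $i<j$. Choose a retraction $\Phi\to K$ of $\od|_K$. As $\oV$ is projective, the composite $\oV\to\Phi\to K$ lifts along the projection $Q\to K$. Let $(\delta,\nabla)$ be the connection corresponding to the lift.

We have $\delta(x)=x$ for $x\in K$, and $\delta$ vanishes on $Ae_j$ and on $e_iA$. Hence $\delta(axb)=a\otimes x\otimes b$. Thus $\delta|_N$ is inverse to the multiplication map $Q\to N$, and $A=\ker\delta\oplus N$.

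Since $QN=0$, we have $\nabla(yz)=y\otimes\delta(z)$ for $z\in N$. So $\nabla$ restricts to an isomorphism $YN\cong Y\otimes_AN\to Y\otimes_AQ$, and $Y=\ker\nabla\oplus YN$. Finally, $\ker\delta$ is a subalgebra containing $S$, and $\ker\nabla$ is a $\Lambda$-submodule stable under it. These two complements define the section.
\end{proof}

\begin{thm}\label{projective}
A deformation is projective if and only if it is Borel and its bocs is directed. Every surjective morphism between projective deformations is, up to isomorphism, a finite composite of regularisations.
\end{thm}

\begin{proof}
One implication is Proposition \ref{enough} together with Lemma \ref{projdirected}. Let $(B,X)$ be Borel with directed bocs $(B,W)$. Let $(A,Y)\to(B,X)$ be any surjection from a projective deformation, and let $I$ be its kernel. We show that it is a composite of regularisations. It then has a section by Lemma \ref{regularisation}, so both assertions follow, using Proposition \ref{enough}.

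Since $X$ is projective over $\Lambda$, the ideal $I$ is transversal. The sequence \eqref{conormal} splits, because $\oW$ is a projective bimodule. Applying $S\otimes_B-\otimes_BS$ shows that
\[\od\colon I/(A_+I+IA_+)\longrightarrow\Phi\]
is a split monomorphism of $S$-bimodules. If $I\neq0$, choose $K=I_{ji}\neq0$ with $j-i$ minimal. Then $(A_+I+IA_+)_{ji}=0$, so $K$ is a direct summand of the source, and we can regularise at $K$. The result is a retract of $(A,Y)$ and hence is projective. It maps onto $(B,X)$ with kernel $I/AKA$, which has fewer non-zero components than $I$. Induction on the number of these components completes the proof.
\end{proof}

\section{Arbitrary exact Borel subalgebras}

In this section we deduce the correspondence and apply it to basic algebras. We begin with projective covers of deformations, keeping $\Lambda$ and $\Delta$ fixed.

\begin{defn}
A \emphbf{cover} of a deformation $(B,X)$ is a surjection $(A,Y)\to(B,X)$ from a projective deformation. Let $(A,V)$ be the bocs of $(A,Y)$ and let $I$ be the kernel of $A\to B$. The cover is \emphbf{reduced} if $\partial I\subseteq\rad\oV$, or equivalently $\od I\subseteq\rad\Phi$. A \emphbf{regularisation of the cover} is a regularisation at some $K\subseteq I$.
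\end{defn}

By Lemma \ref{regularisation}, a regularisation of a cover is again a cover.

\begin{prop}\label{covers}
Let $(B,X)$ be a deformation.
\begin{enumerate}[(i)]
\item Any two covers of $(B,X)$ are obtained from a third one by regularisations.
\item Any two reduced covers are isomorphic over $(B,X)$.
\item If $S_j\otimes_\Bbbk S_i^{\op}$ is semiperfect for all $i<j$, then a reduced cover exists.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(A,Y)$ and $(A',Y')$ be covers, with kernels $I$ and $I'$.

(i) Lift one frame of $X$ to frames of $Y$ and $Y'$. Choose finitely many pairs $(a_s,a'_s)\in A_{j_si_s}\times A'_{j_si_s}$, with $i_s<j_s$, such that $a_s$ and $a_s'$ have the same image in $B$, the $a_s$ span $A_+$ and the $a'_s$ span $A'_+$. As in the proof of Proposition \ref{enough}, these data define surjections from a deformation $(U,Y_U)$ onto both covers. The two composites to $(B,X)$ agree. Now apply Theorem \ref{projective}.

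(ii) By projectivity there is a morphism $(f,g)\colon(A',Y')\to(A,Y)$ over $(B,X)$. Put $A_0=f(A')$, so that $A=A_0+I$. We claim that $A_0=A$. Otherwise choose $i<j$ with $(A_0)_{ji}\neq A_{ji}$ and $j-i$ minimal. Let $J$ be a simple quotient of the finitely generated $S$-bimodule $A_{ji}/(A_0)_{ji}$, and let $\delta\colon A\to A_{ji}\to J$ be the projection. By minimality, $(A_+^2)_{ji}\subseteq A_0$. Hence $\delta$ is a derivation, and it vanishes on $A_0$. Since $Y\cong Y'\otimes_{A'}A$, the formula
\[\nabla(g(y')a)=g(y')\otimes\delta(a)\]
defines a connection $(\delta,\nabla)$. By Lemma \ref{connections}, $\delta=h\partial$ for a bimodule map $h\colon\oV\to J$. As $J$ is simple and the cover is reduced, $\delta(I)=0$. But $\delta(I)=\delta(A)=J$, a contradiction.

So $f$ is surjective. By Theorem \ref{projective} it is a composite of regularisations of the cover $(A',Y')$. This cover is reduced, so it admits no regularisation at a non-zero $K$: a direct summand of a finitely generated module that lies in the radical is zero. Therefore $(f,g)$ is an isomorphism.

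(iii) By Proposition \ref{enough} a cover $(A,Y)$ exists. By assumption, $\Phi$ is a finite sum of projective $S$-bimodules, each having a unique maximal sub-bimodule. If the cover is not reduced, then for one of these summands $\Phi_0$ and some $i<j$ the composite $I_{ji}\to\Phi\to\Phi_0$ is surjective. Let $K\subseteq I_{ji}$ be the image of a splitting, and regularise at $K$. By \eqref{conormal}, this replaces $\Phi$ by $\Phi/\od K$. The length of $\Phi/\rad\Phi$ drops, so after finitely many steps the cover is reduced.
\end{proof}

\begin{defn}
A \emphbf{bound directed bocs} $(A,V,I)$ is a directed bocs $(A,V)$ together with a transversal ideal $I$. It is \emphbf{reduced} if $\partial I\subseteq\rad\oV$. Its \emphbf{regularisation} at $K\subseteq I$ is the quotient of $(A,V)$ by $AKA$, equipped with the ideal $I/AKA$.
\end{defn}

Let $R$ be the right algebra of $(A,V)$. By Theorem \ref{projective}, $(A,R)$ is a cover of the Borel deformation $(A/I,R/RI)$. Lemma \ref{regularisation} and Theorem \ref{transversal} therefore show that a regularisation of $(A,V,I)$ is again a bound directed bocs. It has the same quotient.

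We can now state the main result. Isomorphisms of Borel pairs and of bocses are required to preserve the idempotents $e_i$.

\begin{thm}\label{maintheorem}
Let $\Bbbk$ be a commutative ring.
\begin{enumerate}[(i)]
\item The assignment $(A,V,I)\mapsto(\Lambda,B)=\bigl(\End_R(R/RI)^{\op},A/I\bigr)$ induces a one-to-one correspondence
\[\begin{array}{c}
\{\text{bound directed bocses, up to isomorphism and regularisation}\}\\[2pt]
\updownarrow\\[2pt]
\{\text{Borel pairs, up to isomorphism}\}.
\end{array}\]
The stratified algebras $R$ and $\Lambda$ are Morita equivalent.
\item Up to isomorphism, each class in (i) contains at most one reduced bound directed bocs. It contains one if the algebras $S_j\otimes_\Bbbk S_i^{\op}$, $i<j$, are semiperfect. In particular, over any field there is a one-to-one correspondence of isomorphism classes
\[\begin{array}{c}
\{\text{reduced bound directed bocses with all $S_i$ simple}\}\\[2pt]
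\updownarrow\\[2pt]
\{\text{quasi-hereditary algebras with an exact Borel subalgebra}\}.
\end{array}\]
\item Let $S$ be separable over $\Bbbk$. Then $B$ is homological if and only if its class contains a member with $I=0$, which is then the reduced member.
\item Let $\Bbbk$ be a field, let $S$ be separable and let $(A,V,I)$ be reduced. Then $(A,V)$ is regular if and only if induction from $B$ to $\Lambda$ is injective on $\Ext^1$ between simple modules.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{transversal} and Proposition \ref{weak}, $(\Lambda,B)$ is a Borel pair, and its bocs is the quotient $(B,W)$ of $(A,V)$ by $I$. This quotient does not change under regularisation, so the assignment is well defined. The Morita equivalence $\Hom_R(R/RI,-)$ sends $R\otimes_AS_i=(R/RI)\otimes_BS_i$ to $\Lambda\otimes_BS_i$.

Now fix a Borel pair $(\Lambda,B)$, and regard $(B,\Lambda)$ as a Borel deformation of $\Delta=\Lambda\otimes_BS$. We claim that the bound directed bocses sent to $(\Lambda,B)$ are, up to isomorphism, exactly those given by the bocs and the kernel of a cover of $(B,\Lambda)$.

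Let $(A,Y)$ be a cover with kernel $I$. Its bocs $(A,V)$ is directed by Theorem \ref{projective}, and $I$ is transversal because $Y/YI\cong\Lambda$ is projective. The Borel pair assigned to $(A,V,I)$ is $(\End_\Lambda(Y/YI)^{\op},A/I)\cong(\Lambda,B)$. Conversely, let $(A,V,I)$ be sent to $(\Lambda,B)$. The Morita equivalence above carries the cover $(A,R)\to(B,R/RI)$ to a cover of $(B,\Lambda)$, with the same bocs and the same kernel. This proves the claim.

Covers exist by Proposition \ref{enough}. An isomorphism of covers induces an isomorphism of the pairs $(R,A)$ respecting the kernels, and hence of bound directed bocses. Parts (i) and (ii) now follow from Proposition \ref{covers} and Remark \ref{classical}.

The class of $(\Lambda,B)$ has a member with $I=0$ if and only if $(B,W)$ is itself directed. So (iii) follows from Proposition \ref{homological}(i).

If $(A,V,I)$ is reduced, the kernel $I\oV+\oV I+\partial I$ of $\oV\to\oW$ lies in $\rad\oV$. Hence $(A,V)$ is regular if and only if $(B,W)$ is, and (iv) follows from Proposition \ref{homological}(ii).
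\end{proof}

\begin{rmk}
\begin{enumerate}[(i)]
\item For quasi-hereditary algebras, $S$ is separable if the field is perfect or is a splitting field. Over an algebraically closed field, parts (iii) and (iv) with $I=0$ give the two correspondences of \cite[Theorem 3.13]{BKK20}. The hypothesis in (ii) also holds when $\Bbbk$ is any local ring and the $S_i$ are matrix algebras over $\Bbbk$.
\item The trivial deformation $(S,\Delta)$ has a cover. Hence every stratified algebra over a commutative ring is Morita equivalent to the right algebra of a directed bocs. A cover of $(S,\Delta)$ is reduced if and only if its bocs is regular. Over an algebraically closed field, Proposition \ref{covers} for $(S,\Delta)$ thus recovers the existence and uniqueness of basic regular exact Borel subalgebras \cite{KKO14, KM21, RR24}.
\end{enumerate}
\end{rmk}

For a basic algebra, one bocs accounts for all exact Borel subalgebras.

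\begin{cor}\label{basic}
Let $\Lambda$ be a basic quasi-hereditary algebra over a field. Let $\Delta$ be the sum of its standard modules, and let $(A,Y)$ be the reduced cover of $(S,\Delta)$. The conjugacy classes of exact Borel subalgebras of $\Lambda$ correspond bijectively to the orbits of the automorphism group of $(A,Y)$ on the set of ideals $I\subseteq A_+$ with $Y/YI\cong\Lambda$ as $\Lambda$-modules. The subalgebra corresponding to $I$ is isomorphic to $A/I$.
\end{cor}

\begin{proof}
Let $B\subseteq\Lambda$ be an exact Borel subalgebra. Since $\Lambda$ is basic, the $n$ modules $\Lambda e_i$ are indecomposable, so $\Lambda\otimes_BS_i\cong\Delta(i)$. Thus $(B,\Lambda)$ is a deformation of $\Delta$. Different choices of the $e_i$ and of these isomorphisms differ by a unit of $B$, and give isomorphic deformations. An isomorphism $(B,\Lambda)\to(B',\Lambda)$ is right multiplication by a unit of $\Lambda$ which conjugates $B$ to $B'$, and conjugate subalgebras give isomorphic deformations. Every deformation $(B,X)$ with $X\cong\Lambda$ arises in this way, through $B\subseteq\End_\Lambda(X)^{\op}\cong\Lambda$. So conjugacy classes correspond to isomorphism classes of deformations $(B,X)$ with $X\cong\Lambda$.

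A non-split extension of two simple $B$-modules is a quotient of some $Be_i$. The induced module is a quotient of $\Lambda e_i$ and hence is indecomposable. By Proposition \ref{homological}(ii), the bocs of $(B,\Lambda)$ is regular. As in the proof of Theorem \ref{maintheorem}(iv), the bocs of the reduced cover of $(B,\Lambda)$ is regular too. This cover is therefore also a reduced cover of $(S,\Delta)$, and so is isomorphic to $(A,Y)$. Hence $(B,\Lambda)\cong(A/I,Y/YI)$ for some $I$.

Finally, $(A,Y)$ is a reduced cover of each of its quotients. By Proposition \ref{covers}(ii), two quotients are isomorphic if and only if an automorphism of $(A,Y)$ carries one kernel to the other.
\end{proof}

Over an algebraically closed field, $A$ is the basic regular exact Borel subalgebra of \cite{KKO14}. If $Y\cong\Lambda$, only $I=0$ occurs, and we obtain the conjugacy statement of \cite[Theorem 8.4]{RR24}.

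We close with three examples. The first explains our terminology. The other two show that separability and semiperfectness cannot be omitted from Theorem \ref{maintheorem}. In those two, $\oV\otimes_A\oV=0$. In that situation any derivation $\partial\colon A\to\oV$ vanishing on $S$ defines a coring $V=A\omega\oplus\oV$, with $\omega a=a\omega+\partial a$, $\mu(\omega)=\omega\otimes\omega$ and $\mu(v)=\omega\otimes v+v\otimes\omega$ for $v\in\oV$.

\begin{ex}
\begin{enumerate}[(i)]
\item Let $A$ be the path algebra over a field of a quiver on $\{1,\dots,n\}$ with increasing arrows, and let $V=A\otimes_SA$ be the Sweedler coring. Then $\oV$ is a projective bimodule, and $\od$ induces an isomorphism $A_+/A_+^2\cong\Phi$. The right algebra is a product of matrix algebras. So every ideal $I\subseteq A_+$ is transversal, and $(A,V,I)$ is reduced exactly when $I\subseteq A_+^2$. Thus every bound quiver algebra $B=A/I$ is an exact Borel subalgebra of a semisimple algebra. Its reduced bound directed bocs is its presentation by quiver and relations, and $B$ is homological only if it is hereditary.

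\item Let $F$ be a non-trivial finite purely inseparable extension of a field $\Bbbk$. Let $\Omega$ be the radical of the local algebra $F\otimes_\Bbbk F$. Take $n=2$, $S_1=S_2=F$, $A_{21}=\Omega$ and $\oV=\oV_{21}=F\otimes_\Bbbk F$, and let $\partial$ be the inclusion on $\Omega$. With $I=\Omega$ we obtain a reduced bound directed bocs. Its quotient has $B=F\times F$ and $\oW=F$. As $B$ is semisimple, it is homological. But $I\neq0$, and $\oW$ is not a projective bimodule. So the correspondence of \cite{BKK20} does not hold verbatim over imperfect fields.

\item Let $\Bbbk=\mathbb Z$ and let $p$ be a prime. Let $A$ be the path algebra with arrows $y\colon1\to2$ and $t\colon1\to3$. Let $\oV$ be the projective bimodule on generators $\psi\in\oV_{32}$ and $\varphi\in\oV_{31}$, so that $\oV$ has $\mathbb Z$-basis $\psi,\psi y,\varphi$. Put $\partial y=0$ and $\partial t=\psi y-p\varphi$. The ideal $I=\mathbb Zt$ is transversal, and
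\[S\otimes_B\oW\otimes_BS\cong\mathbb Z\oplus\mathbb Z/p.\]
Suppose that a reduced bound directed bocs had the same quotient. Its $\Phi$ would be a free abelian group, with zero radical. Then \eqref{conormal} would give $S\otimes_B\oW\otimes_BS\cong\Phi$, which is impossible. So this class has no reduced member.
\end{enumerate}
\end{ex}

\end{document}
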